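\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{1.3ex \@plus.2ex}%
  {\normalfont\large\scshape}}
\makeatother

\title{\vspace{-5ex}\bf\Large Shortest Rosen continued fractions by folding and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short and Walker proved that the nearest-integer algorithm produces shortest Rosen continued fractions, and they characterised all shortest expansions by their coefficients. We prove the first result by folding a Farey graph along a line of symmetry, and the second by counting the sides and diagonals of a polygon.
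\end{abstract}

\section{Introduction}\label{section 1}

A classical theorem, associated with Kronecker and Vahlen, says that no integer continued fraction expansion of a rational number is shorter than its nearest-integer expansion (see \cite{Pe}). Beardon, Hockman, and Short \cite{BHS} studied shortest expansions as paths in the Farey graph, and Short and Walker \cite{SW} extended that theory to the continued fractions of Rosen \cite{Ro}. Complex analogues have since been obtained by Hockman \cite{Ho} and by Nakada, Natsui, and Thuswaldner \cite{NNT}. Our purpose is to give simpler proofs of the two results of \cite{SW} that identify shortest expansions.

We begin with the definitions. Fix an integer $q\geq 3$ and put $\lambda=2\cos(\pi/q)$. The maps $\sigma(z)=-1/z$ and $\tau(z)=z+\lambda$ generate the \emph{Hecke group} $G_q$, which acts on the upper half-plane $\mathbb{H}$. The images under $G_q$ of the hyperbolic line from $0$ to $\infty$ are the edges of the \emph{Farey graph} $\mathcal{F}_q$, and their end points are its vertices.

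A \emph{Rosen continued fraction} is a finite or infinite expression
\[
[b_1,b_2,\dotsc]_q=b_1\lambda-\cfrac{1}{b_2\lambda-\cfrac{1}{b_3\lambda-\dotsb}}\,,\qquad b_i\in\mathbb{Z}.
\]
We give the empty expression the value $\infty$. A finite Rosen continued fraction is \emph{geodesic} if none with fewer terms has the same value, and an infinite one is geodesic if all its truncations are.

The \emph{nearest-integer algorithm} starts from a real number $y_0=y$. For as long as $y_i\neq\infty$, it determines an integer $b_{i+1}$ and a point $y_{i+1}$ by
\begin{equation}\label{algorithm}
-\frac{\lambda}{2}<y_i-b_{i+1}\lambda\leq\frac{\lambda}{2},\qquad y_{i+1}=\frac{1}{b_{i+1}\lambda-y_i}.
\end{equation}
The first result is \cite[Theorem~1.1]{SW}.

\begin{theorem}\label{theorem 1}
For every $q\geq 3$ and every real number $y$, the Rosen continued fraction produced from $y$ by the nearest-integer algorithm is geodesic.
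\end{theorem}

The proof in \cite{SW} assigns two parents to each vertex, selects one by a rule that depends on the parity of $q$, and then matches that rule with the algorithm. We instead use a reflection to show that, among the multiples of $\lambda$, one that is nearest to a given vertex on the real line is also nearest to it in the graph. The device is the folding map from Tits's theory of Coxeter complexes (see \cite[Chapter~3]{AB}).

The second result describes all geodesic expansions. A \emph{block} of a sequence is a nonempty run of consecutive terms. We write $X^{[h]}$ for $h$ successive copies of a term or sequence $X$, and $-X$ for $X$ with all its signs changed.

\begin{theorem}\label{theorem 2}
Let $q\geq 4$, and let
\[
U=\begin{cases}
(2,1^{[r-2]}), & \text{if $q=2r$},\\
(2,1^{[r-1]},2,1^{[r-2]}), & \text{if $q=2r+1$}.
\end{cases}
\]
Then $[b_1,\dots,b_n]_q$ is geodesic if and only if $b_2,\dots,b_n$ has no zero term and no block
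\[
\pm(1^{[r-1]},U^{[h]},1),\qquad h\geq 0.
\]
When $q=3$ the same holds with the blocks $\pm(1)$ and $\pm(2,3^{[h]},2)$, $h\geq 0$.
\end{theorem}

This is \cite[Theorem~1.3]{SW} for even $q$ and \cite[Theorem~7.1]{SW} for odd $q\geq5$; there the block $\pm1^{[r]}$, given by $h=0$, is listed separately. The case $q=3$ is due to Beardon, Hockman, and Short \cite[Theorem~1.3]{BHS}.

All three lists come from one inequality. Define the \emph{weight} of a sequence of integers by
\[
W(c_1,\dots,c_k)=\sum_{i=1}^k\bigl(q-(q-2)|c_i|\bigr).
\]
Call the sequence \emph{heavy} if its terms are all positive or all negative and its weight exceeds $q-2$.

\begin{theorem}\label{theorem 3}
For every $q\geq3$, the continued fraction $[b_1,\dots,b_n]_q$ is geodesic if and only if $b_2,\dots,b_n$ has no zero term and no heavy block.
\end{theorem}

To picture this condition, replace the faces of $\mathcal{F}_q$ by regular Euclidean $q$-gons, as in Figure~\ref{figure 1}. Then $\pi W/q$ is the total angle through which a path turns towards one side, and the theorem says that this must never exceed the interior angle of a face.

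\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[black!8] (0,0) rectangle (3,1);
\draw (0,0) grid (3,1);
\draw[line width=1.6pt,->] (0,0)--(0,1)--(3,1)--(3,0);
\node[above] at (0,1) {$1$};
\node[above] at (1,1) {$2$};
\node[above] at (2,1) {$2$};
\node[above] at (3,1) {$1$};
\end{tikzpicture}
\caption{For $q=4$ the block $1,2,2,1$ is heavy, and its path uses five of the eight sides of a polygon}
\label{figure 1}
\end{figure}

As in \cite[Section~8]{SW}, we pass to a minimal non-geodesic subpath and compare the two ways round a polygon. The saving is that we never determine the shape of that polygon. A count of its sides and diagonals replaces the theory of $q$-chains, the identities in $G_q$, and the classification of minimal circuitous paths in \cite[Sections~5, 7, and~8]{SW}. Counts of this Gauss--Bonnet type are familiar from small cancellation theory \cite[Chapter~V]{LS}. Reading coefficients as numbers of faces at the corners of a polygon goes back to Conway and Coxeter \cite{CC}, and was used in $\mathcal{F}_q$ by Holm and J{\o}rgensen \cite{HJ}.

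Section~\ref{section 2} sets up the passage from continued fractions to paths. Theorem~\ref{theorem 1} is proved in Section~\ref{section 3}, and Theorems~\ref{theorem 3} and~\ref{theorem 2} are proved, independently of it, in Sections~\ref{section 4} to~\ref{section 6}. We do not revisit the results of \cite{SW} on convergence or on the number of geodesic expansions.

\section{Continued fractions as paths}\label{section 2}

The only background we need is the classical fact that
\[
\{z\in\mathbb{H}: 0\leq\operatorname{Re}z\leq\lambda,\ |z|\geq1,\ |z-\lambda|\geq1\}
\]
is a fundamental domain for $G_q$ (see \cite{BK,Ev}). Its $q$ images under the powers of $\tau\sigma$ fill an ideal $q$-gon, and this gives the standard description of $\mathcal{F}_q$: its edges are the sides of a tessellation of $\mathbb{H}$ by ideal $q$-gons, called \emph{faces}, and the neighbours of $\infty$ are the points of $\lambda\mathbb{Z}$. In particular, distinct edges do not meet in $\mathbb{H}$, the graph is connected, and its vertices are dense in $\mathbb{R}\cup\{\infty\}$.

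The \emph{length} of a path $\langle v_0,\dots,v_n\rangle$ is $n$, and its \emph{inner vertices} are $v_1,\dots,v_{n-1}$; vertices may repeat. We write $d$ for the graph metric and call the path \emph{geodesic} if $d(v_0,v_n)=n$. Subpaths of geodesic paths are geodesic.

Given $[b_1,\dots,b_n]_q$, let $g_0$ be the identity, let $g_i=(\tau^{b_1}\sigma)\dotsb(\tau^{b_i}\sigma)$, and let $v_i=g_i(\infty)$, which is the value of $[b_1,\dots,b_i]_q$. Since $\tau^b\sigma$ sends $0$ to $\infty$ and $\infty$ to $b\lambda$, we have
\begin{equation}\label{frame}
g_i(0)=v_{i-1}\quad(i>0),\qquad g_i(\infty)=v_i,\qquad g_i(b_{i+1}\lambda)=v_{i+1}\quad(i<n).
\end{equation}
These equations contain the correspondence on which \cite{BHS,SW} are based.

\begin{lemma}\label{lemma 1}
The points $v_0,\dots,v_n$ form a path in $\mathcal{F}_q$, and this path is geodesic if and only if $[b_1,\dots,b_n]_q$ is geodesic.
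\end{lemma}
\begin{proof}
The neighbours of $v_i$ are the points $g_i(b\lambda)$, $b\in\mathbb{Z}$. By \eqref{frame}, choosing $b_{i+1}$ therefore amounts to choosing a neighbour $v_{i+1}$ of $v_i$. Hence the expansions of a point $y$ with $n$ terms correspond bijectively to the paths of length $n$ from $\infty$ to $y$.
\end{proof}

\section{Proof of Theorem~\ref{theorem 1}}\label{section 3}

The reflection $z\mapsto-\bar z$ commutes with $\sigma$, conjugates $\tau$ to $\tau^{-1}$, and fixes the line from $0$ to $\infty$. It therefore preserves $\mathcal{F}_q$, and so does $z\mapsto b\lambda-\bar z$ for each integer $b$.

\begin{lemma}\label{lemma 2}
Let $y\neq\infty$ be a vertex, and let $u,w\in\lambda\mathbb{Z}$. If $|y-u|\leq|y-w|$, then $d(u,y)\leq d(w,y)$.
\end{lemma}
\begin{proof}
Assume that $u\neq w$. The reflection $R(z)=u+w-\bar z$ preserves $\mathcal{F}_q$ and interchanges $u$ and $w$. Let $M$ be its mirror. Define a map $f$ on the vertices by applying $R$ to those on the same side of $M$ as $w$ and fixing all the others.

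An edge that does not cross $M$ is sent by $f$ to an edge. An edge that crosses $M$ meets its own reflection in $\mathbb{H}$, so it equals its reflection, and $f$ sends its two ends to the same vertex. Thus $f$ does not increase distances. As $f(w)=u$ and $f(y)=y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem 1}]
Note that $y_i=g_i^{-1}(y)$ in \eqref{algorithm}, so the algorithm stops exactly when $v_i=y$.

Let $y$ be a vertex. If $y_i\neq\infty$, then Lemma~\ref{lemma 2} gives
\[
d(\infty,y_i)=1+\min_{w\in\lambda\mathbb{Z}}d(w,y_i)=1+d(b_{i+1}\lambda,y_i).
\]
Applying $g_i$, we obtain $d(v_i,y)=1+d(v_{i+1},y)$. The algorithm therefore reaches $y$ in exactly $d(\infty,y)$ steps, as required.

If $y$ is not a vertex, then the algorithm never stops. Fix $n$. The maps $g_0^{-1},\dots,g_{n-1}^{-1}$ are continuous and increasing near $y$, so the inequalities in \eqref{algorithm} for $i<n$ remain true, with the same $b_1,\dots,b_n$, when $y$ is decreased slightly. By density, some vertex has a nearest-integer expansion that begins with $b_1,\dots,b_n$. Thus $\langle v_0,\dots,v_n\rangle$ is a subpath of a geodesic path, and $[b_1,\dots,b_n]_q$ is geodesic.
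\end{proof}

\section{Polygons and fans}\label{section 4}

By a \emph{polygon} we mean a convex ideal polygon whose sides are edges of $\mathcal{F}_q$. It is a union of faces, and of finitely many because its area is finite. The edges of $\mathcal{F}_q$ in its interior are its \emph{diagonals}. A \emph{cycle} is a closed path of length at least $3$ with no repeated vertex apart from its ends.

\begin{lemma}\label{lemma 3}
\textup{(i)} A polygon with $m$ faces has $(q-2)m+2$ sides and $m-1$ diagonals.

\textup{(ii)} Every cycle is the boundary of a polygon.

\textup{(iii)} If each face in a finite sequence shares an edge with the one before, then the union of the faces is a polygon.
\end{lemma}
\begin{proof}
(i) Suppose there are $N$ sides and $D$ diagonals. Comparing hyperbolic areas gives $(N-2)\pi=m(q-2)\pi$, and counting the edges of each face gives $N+2D=qm$.

(ii) Take an edge of the cycle. The remaining vertices are joined by a path that neither touches nor crosses this edge, so they all lie on one side of it. Hence the cycle is the boundary of the convex hull of its vertices.

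(iii) Add the faces in turn. Each one either belongs to the polygon built so far or is attached along a side and lies in the half-plane beyond that side. In both cases the union is again a polygon.
\end{proof}

Now let $\langle v_0,\dots,v_n\rangle$ be the path of $[b_1,\dots,b_n]_q$. We call $b_{i+1}$ the \emph{coefficient at} the inner vertex $v_i$. By \eqref{frame}, the map $g_i^{-1}$ takes the two edges of the path at $v_i$ to the vertical lines above $0$ and $b_{i+1}\lambda$. So $b_{i+1}=0$ exactly when $v_{i-1}=v_{i+1}$.

If $b_{i+1}\neq0$, then between these lines lie $|b_{i+1}|$ faces incident to $\infty$, separated by $|b_{i+1}|-1$ vertical edges. We call the images under $g_i$ of these faces the \emph{fan} at $v_i$, and the images of the separating edges its \emph{spokes}. Since $g_i$ preserves orientation, the fan is on the right of both edges of the path if $b_{i+1}>0$, and on the left of both if $b_{i+1}<0$. A polygon that has both edges as sides contains the fan, and the spokes are among its diagonals.

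The blocks of $b_2,\dots,b_n$ are precisely the lists of coefficients at the inner vertices of subpaths of length at least $2$. Consider a subpath of length $\ell\geq2$ whose block $c_1,\dots,c_{\ell-1}$ has no zero term, and let $s=\sum(|c_i|-1)$ be the sum of the numbers of spokes in its fans. The weight of the block is $W=2(\ell-1)-(q-2)s$, so
\begin{equation}\label{heavy}
W>q-2\quad\Longleftrightarrow\quad (q-2)(s+1)+2<2\ell.
\end{equation}

\section{Proof of Theorem~\ref{theorem 3}}\label{section 5}

We show first that a zero term or a heavy block provides a shortcut, and then that there is no other obstruction.

\begin{proof}[Proof of Theorem~\ref{theorem 3}: part I]
A zero term gives $v_{i-1}=v_{i+1}$, so the path is not geodesic. Suppose instead that a subpath $\gamma$ of length $\ell$ has a heavy block. Its fans all lie on the same side of $\gamma$, so the last face of each fan is the first face of the next. Together they form a sequence of $s+1$ faces, each sharing an edge with the one before. By Lemma~\ref{lemma 3}, their union is a polygon with at most $(q-2)(s+1)+2$ sides, and by \eqref{heavy} this is less than $2\ell$. The ends of $\gamma$ are vertices of the polygon, so the shorter way round its boundary joins them in fewer than $\ell$ steps. Hence $\gamma$ is not geodesic, and neither is the whole path.
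\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem 3}: part II]
Suppose that the path is not geodesic and that none of $b_2,\dots,b_n$ is zero. Choose a non-geodesic subpath $\gamma$ of least length $\ell$; necessarily $\ell\geq2$. Let $x$ and $y$ be its ends, and let $\delta$ be a geodesic path between them.

We have $x\neq y$, since otherwise deleting the last edge of $\gamma$ would leave a geodesic path between neighbours, forcing $\ell=2$ and a zero coefficient. By minimality, the inner vertices $z$ of $\gamma$ are distinct and satisfy $d(x,z)+d(z,y)=\ell>d(x,y)$, so none of them lies on $\delta$. Thus $\gamma$ and $\delta$ form a cycle of length less than $2\ell$. This cycle bounds a polygon, with $m$ faces say.

The polygon lies on one side of $\gamma$ and contains all its fans, so the coefficients in the block of $\gamma$ have the same sign. No diagonal joins two inner vertices of $\gamma$, as it would shorten a proper subpath. The $s$ spokes are therefore distinct diagonals, and $s\leq m-1$. It follows that
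\[
(q-2)(s+1)+2\leq(q-2)m+2<2\ell.
\]
By \eqref{heavy}, the block of $\gamma$ is heavy.
\end{proof}

\section{Proof of Theorem~\ref{theorem 2}}\label{section 6}

What remains is arithmetic. A term $1$ has weight $2$, a term $2$ has weight $4-q$, and a larger term has weight at most $6-2q$.

\begin{proof}[Proof of Theorem~\ref{theorem 2}]
The listed blocks are heavy: for $q\geq4$ we have $W(U)=0$, so they have weight $2r>q-2$, and for $q=3$ they have weight $2$. By Theorem~\ref{theorem 3}, it suffices to show that a heavy sequence $c_1,\dots,c_k$ with no shorter heavy block is on the list. We may assume that its terms are positive.

Let $S_j$ be the weight of the first $j$ terms, with $S_0=0$. For $0<j<k$, both $S_j$ and $S_k-S_j$ are at most $q-2$, so
\begin{equation}\label{sums}
0<S_j\leq q-2<S_k.
\end{equation}

Let $q=3$. If some term is $1$, then it is the whole sequence. Otherwise $k\geq2$ and $S_1=\dots=S_{k-1}=1$, so the sequence is $2,3,\dots,3,2$.

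Now let $q\geq4$. By \eqref{sums}, the running total is positive after every term, and the sequence ends as soon as the total exceeds $q-2$. No term can exceed $2$, because it would leave a total of at most $(q-2)+(6-2q)\leq0$. For the same reason, whenever the total is at most $q-4$ the next term must be $1$. So the sequence opens with $1^{[r-1]}$, reaching the total $2r-2$. From this total, a term $1$ ends the sequence, whereas a term $2$ begins a copy of $U$, as we now check.

If $q=2r$, then the term $2$ makes the total $2$, and $1^{[r-2]}$ must follow. If $q=2r+1$, then it makes the total $1$, and $1^{[r-1]}$ must follow, reaching $q-2$. The next term cannot be $1$, as $1^{[r]}$ would be a shorter heavy block. So it is $2$, the total becomes $2$, and $1^{[r-2]}$ must follow.

In both cases we have read $U$ and returned to the total $2r-2$. Hence the sequence is $1^{[r-1]},U^{[h]},1$ for some $h\geq0$.
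\end{proof}

\end{document}
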